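# Step-Indexed Reasoning for Countable Nondeterminism from Reflexivity Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkedal, Bizjak and Schwinghammer gave step-indexed logical relations for a language with countable choice, recursive types and impredicative polymorphism. They proved that these relations coincide with the CIU preorders and with contextual approximation, for both may- and must-convergence. We give a shorter proof that treats both kinds of convergence at once. The usual argument proves that the logical relation is compatible with every term former and deduces that it is reflexive. We prove only reflexivity and deduce compatibility. As by-products we obtain proofs of the CIU theorem and of their parametricity theorem that use neither step indices nor ordinals.

## 1. Introduction

A program that can choose an arbitrary natural number may terminate on every run although the lengths of its runs are unbounded. This behaviour is typical of fair scheduling, and it defeats the continuity arguments of ordinary domain theory [4]. Lassen [12] developed operational methods for it in a higher-order language without polymorphism.

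Birkedal, Bizjak and Schwinghammer [5] added polymorphism. They interpreted types by step-indexed relations [3], with indices in $\omega$ for may-convergence and in $\omega_1$ for must-convergence. Their main result [5, Theorems 2.8, 4.8 and 5.5] is that, in both cases, logical, CIU and contextual approximation agree on all well-typed open terms:
$$\lesssim^{log}\;=\;\lesssim^{ciu}\;=\;\lesssim^{ctx}.$$
Here we prove this result from the definitions, for the same language and the same way of counting steps. One side condition in the original definition has to be corrected for the statement to be meaningful; see Remark 4.2.

### Overview of the technical development

Most of the original proof serves to show that $\lesssim^{log}$ is compatible with the term formers. The premise of a compatibility rule says only that two values are related *as terms*, which reveals nothing directly about their shape. They must therefore be passed through auxiliary evaluation contexts before they can be taken apart.

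Reflexivity does not have this difficulty. Two instances of one value are related *as values*, and two instances of one elimination perform matching steps. Each elimination rule is then handled by a single reduction.

Reflexivity already gives $\lesssim^{log}\,=\,\lesssim^{ciu}$, so each compatibility rule may be checked for whichever of the two relations is more convenient. The rules for $\lambda$ and $\Lambda$ hold for $\lesssim^{log}$ by definition. All the other rules hold for $\lesssim^{ciu}$ by transitivity and $\beta$-reduction.

### Summary of contributions

Sections 3 and 4 contain the whole proof. It uses no fixed point theorem, no rule-by-rule compatibility proof for the logical relation, and no prior theory of contextual approximation. Section 5 gives the two by-products and is not needed for the main result. Section 6 compares the argument with earlier ones and credits its ingredients.

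## 2. A polymorphic lambda calculus with countable choice

### Syntax and operational semantics

The types, values, terms and evaluation contexts of [5] are
$$\begin{aligned}
\tau&::=\alpha\mid\mathbf 1\mid\tau_1\times\tau_2\mid\tau_1\to\tau_2\mid\mu\alpha.\tau_1+\dots+\tau_n\mid\forall\alpha.\tau\\
v&::=x\mid\langle\rangle\mid\langle v_1,v_2\rangle\mid\lambda x.e\mid\mathsf{in}_j\,v\mid\Lambda\alpha.e\\
e&::=v\mid{?}\mid\mathsf{proj}_i\,v\mid v\,e\mid\mathsf{case}\ v\ \mathsf{of}\ (\mathsf{in}_j\,x.\,e_j)_j\mid v\,\tau\\
E&::=[\,]\mid v\,E.
\end{aligned}$$
For $\sigma=\mu\alpha.\tau_1+\dots+\tau_n$ we put $\sigma^j=\tau_j[\sigma/\alpha]$. The type $\mathsf{nat}=\mu\alpha.\mathbf 1+\alpha$ has numerals $\underline 0=\mathsf{in}_1\langle\rangle$ and $\underline{n+1}=\mathsf{in}_2\,\underline n$.

The typing judgement $\Delta;\Gamma\vdash e:\tau$ has the rules of System F with unit and products, together with three more:

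- ${?}:\mathsf{nat}$;
- $\mathsf{in}_j\,v:\sigma$ if $v:\sigma^j$;
- $\mathsf{case}\ v\ \mathsf{of}\ (\mathsf{in}_j\,x.\,e_j)_j:\tau$ if $v:\sigma$ and each $e_j$ has type $\tau$ under the further assumption $x:\sigma^j$.

Reduction is the closure under evaluation contexts of
$$\mathsf{proj}_i\langle v_1,v_2\rangle\mapsto v_i,\qquad(\lambda x.e)\,v\mapsto e[v/x],\qquad(\Lambda\alpha.e)\,\tau\mapsto e[\tau/\alpha],$$
$$\mathsf{case}\ \mathsf{in}_k\,v\ \mathsf{of}\ (\mathsf{in}_j\,x.\,e_j)_j\mapsto e_k[v/x],\qquad{?}\mapsto\underline n\quad(n\in\mathbb N).$$
The last two kinds of step are *unfold-fold* steps and *choice* steps. A *reduct* is the result of one step, and a *program* is a closed well-typed term.

We use the routine syntactic facts freely. Substitution and reduction preserve types, closed values have the form their type prescribes, and a program that is not a value decomposes uniquely as a redex in an evaluation context. In particular, a step other than a choice step is the only one available.

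With $d=\lambda y.\,\mathsf{case}\ y\ \mathsf{of}\ (\mathsf{in}_1\,g.\,g\,y)$, the term $\Omega=d\,(\mathsf{in}_1\,d)$ has every type and loops deterministically.

### Contextual approximation

Fix one of the two *modes*, may or must. The phrase "some/every" means "some" in may mode and "every" in must mode.

*Convergence* is the least predicate $\Downarrow$ on programs such that values converge, and a non-value converges if some/every reduct converges. So $P{\Downarrow}$ says in may mode that $P$ can reach a value, and in must mode that $P$ has no infinite reduction sequence.

Consider relations $\Delta;\Gamma\vdash e\mathrel{\mathcal R}e':\tau$ between terms of the same type in the same context. Such a relation is

- *compatible* if, for each typing rule, two terms formed by that rule are related whenever their corresponding immediate subterms are related;
- a *precongruence* if it is reflexive, transitive and compatible;
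- *adequate* if $P\mathrel{\mathcal R}P'$ and $P{\Downarrow}$ imply $P'{\Downarrow}$, for programs $P,P'$ related in the empty context.

*Contextual approximation* $\lesssim^{ctx}$ is the largest adequate precongruence. Its existence will come out of the proof.

For programs of type $\tau$, write $e\lesssim e'$ if $E[e]{\Downarrow}$ implies $E[e']{\Downarrow}$ for every closed well-typed $E$ accepting $\tau$. Write $\simeq$ for the associated equivalence. Two properties are immediate.

- **(C1)** If $e\lesssim e'$, then $E[e]\lesssim E[e']$.
- **(C2)** If $e\mapsto^*e'$ without choice steps, then $e\simeq e'$.

The *CIU preorder* is the extension of $\lesssim$ to open terms. That is, $\Delta;\Gamma\vdash e\lesssim^{ciu}e':\tau$ means that $e\delta\gamma\lesssim e'\delta\gamma$ for every substitution $\delta$ of closed types for $\Delta$ and every well-typed substitution $\gamma$ of closed values for $\Gamma\delta$.

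**Theorem 2.1 (CIU theorem).** *In each mode, $\lesssim^{ciu}$ is the largest adequate precongruence. Thus $\lesssim^{ciu}\,=\,\lesssim^{ctx}$.*

The proof is at the end of Section 4. The statements for both modes together, and for the equivalences, follow by intersection and symmetrization.

## 3. Indexed relations

### Stratified convergence

Indices $\nu,\xi$ range over the ordinals below $\omega$ in may mode and below $\omega_1$ in must mode. Following [5], define $P{\Downarrow_\nu}$ as follows.

- In may mode, $P$ reaches a value using at most $\nu$ unfold-fold steps.
- In must mode, whenever $P\mapsto^*R$ using exactly one unfold-fold step, $R{\Downarrow_\xi}$ holds for some $\xi<\nu$.

**Lemma 3.1.**

1. *If $P{\Downarrow_\xi}$ and $\xi\le\nu$, then $P{\Downarrow_\nu}$.*
2. *If $P{\Downarrow_\nu}$ and $P$ is not a value, then $Q{\Downarrow_\nu}$ for some/every reduct $Q$. If the step is an unfold-fold step, then $Q{\Downarrow_\xi}$ for some $\xi<\nu$.*
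3. *If $P{\Downarrow}$, then $P{\Downarrow_\nu}$ for some index $\nu$.*

*Proof.* Everything is immediate from the definition except (3) in must mode, which we prove by induction on $P{\Downarrow}$. A value satisfies $\Downarrow_0$. Otherwise each of the countably many reducts $Q$ satisfies $Q{\Downarrow_{\nu(Q)}}$ for some $\nu(Q)$. Take $\nu<\omega_1$ strictly above all these ordinals. If $P\mapsto Q\mapsto^*R$, then $R{\Downarrow_{\nu(Q)}}$ by (2). Hence $P{\Downarrow_\nu}$. ∎

### Relations on syntax

Bold letters denote pairs, such as $\mathbf e=(e,e')$, and syntactic operations act on pairs componentwise. For example, $\mathbf E[\mathbf e]=(E[e],E'[e'])$. Put
$$O_\nu=\{(P,P')\mid P{\Downarrow_\nu}\text{ implies }P'{\Downarrow}\}.$$

**Lemma 3.2 (Backward closure).** *Let $\mathbf P=(P,P')$ be non-value programs whose reducts are $(Q_i)_{i\in I}$ and $(Q'_i)_{i\in I}$ respectively. Then $\mathbf P\in O_\nu$ if either*

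1. *every $\mathbf Q_i$ lies in $O_\nu$, or*
2. *$P$ makes an unfold-fold step and every $\mathbf Q_i$ lies in $O_\xi$ for all $\xi<\nu$.*

*Proof.* Suppose $P{\Downarrow_\nu}$. Lemma 3.1(2) and either hypothesis give $Q'_i{\Downarrow}$ for some/every $i$. Hence $P'{\Downarrow}$. ∎

The rest of the main proof does not distinguish the two modes.

A *value relation* $r$ consists of two closed types and a decreasing family $(r_\nu)_\nu$ of relations between their closed values. It induces decreasing families of relations on evaluation contexts and on programs of the appropriate types:
$$\begin{aligned}
r^\perp_\nu&=\{\mathbf E\mid\forall\xi\le\nu.\ \forall\mathbf v\in r_\xi.\ \mathbf E[\mathbf v]\in O_\xi\},\\
r^{\perp\perp}_\nu&=\{\mathbf e\mid\forall\xi\le\nu.\ \forall\mathbf E\in r^\perp_\xi.\ \mathbf E[\mathbf e]\in O_\xi\}.
\end{aligned}$$
Since $r$ is decreasing, $r_\nu\subseteq r^{\perp\perp}_\nu$. Since values converge, $([\,],[\,])\in r^\perp_\nu$.

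## 4. May and must equational theory

### The logical relation

An *environment* $\rho$ assigns value relations to type variables. Their left and right types form substitutions $\rho_1$ and $\rho_2$. We define a value relation $[\![\tau]\!]\rho$ between the types $\tau\rho_1$ and $\tau\rho_2$. Only well-typed closed values are admitted, and $\sigma$ in the last clause is a recursive type.
$$\begin{aligned}
[\![\alpha]\!]\rho_\nu&=\rho(\alpha)_\nu\\
[\![\mathbf 1]\!]\rho_\nu&=\{(\langle\rangle,\langle\rangle)\}\\
[\![\tau_1\times\tau_2]\!]\rho_\nu&=\{\langle\mathbf v_1,\mathbf v_2\rangle\mid\mathbf v_1\in[\![\tau_1]\!]\rho_\nu,\ \mathbf v_2\in[\![\tau_2]\!]\rho_\nu\}\\
[\![\tau_1\to\tau_2]\!]\rho_\nu&=\{\lambda x.\mathbf b\mid\forall\xi\le\nu.\ \forall\mathbf v\in[\![\tau_1]\!]\rho_\xi.\ \mathbf b[\mathbf v/x]\in([\![\tau_2]\!]\rho)^{\perp\perp}_\xi\}\\
[\![\forall\alpha.\tau]\!]\rho_\nu&=\{\Lambda\alpha.\mathbf b\mid\text{for every }r\text{, with types }\boldsymbol\theta,\ \ \mathbf b[\boldsymbol\theta/\alpha]\in([\![\tau]\!](\rho,\alpha{:=}r))^{\perp\perp}_\nu\}\\
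[\![\sigma]\!]\rho_\nu&=\textstyle\bigcup_j\{\mathsf{in}_j\,\mathbf v\mid\forall\xi<\nu.\ \mathbf v\in[\![\sigma^j]\!]\rho_\xi\}
\end{aligned}$$
Here $[\![\tau]\!]\rho_\nu$ denotes level $\nu$ of $[\![\tau]\!]\rho$. The definition is a lexicographic recursion on the index and the size of the type, because level $\nu$ of $r^{\perp\perp}$ involves only levels $\le\nu$ of $r$. The families are decreasing: for products this follows by induction, and otherwise from the form of the clause.

**Lemma 4.1 (Substitution).** *The relation $[\![\tau]\!]\rho$ depends only on the restriction of $\rho$ to the free variables of $\tau$, and*
$$[\![\tau[\theta/\alpha]]\!]\rho=[\![\tau]\!](\rho,\alpha{:=}[\![\theta]\!]\rho).$$

*Proof.* Prove the two claims in turn by the same lexicographic induction. Variables are immediate. In every other case the two sides unfold to the same clause, and the induction hypothesis identifies its constituents. For the second claim, the case of $\forall$ uses the first claim for $\theta$, and the case of $\mu$ uses $(\sigma[\theta/\alpha])^j=\sigma^j[\theta/\alpha]$. ∎

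Write $(\gamma,\gamma')\in[\![\Gamma]\!]\rho_\nu$ if $(\gamma(x),\gamma'(x))\in[\![\theta]\!]\rho_\nu$ for each $x:\theta$ in $\Gamma$. *Logical approximation*, $\Delta;\Gamma\vdash e\lesssim^{log}e':\tau$, means that
$$(e\rho_1\gamma,\ e'\rho_2\gamma')\in([\![\tau]\!]\rho)^{\perp\perp}_\nu\qquad\text{for all }\rho\text{ on }\Delta,\text{ all }\nu,\text{ and all }(\gamma,\gamma')\in[\![\Gamma]\!]\rho_\nu.$$

**Remark 4.2.** These are the clauses of [5], except that a recursive type is interpreted there as the solution of
$$s=\textstyle\bigcup_j\mathsf{in}_j\,{\triangleright}[\![\tau_j]\!](\rho,\alpha{:=}s),\qquad\text{where }({\triangleright}r)_\nu=\bigcap_{\xi<\nu}r_\xi.$$
Our family solves this equation by Lemma 4.1. The solution is unique, since level $\nu$ of the right side depends only on the levels of $s$ below $\nu$.

In [5] relations are also required to be total at level $0$ and continuous at limits. The clauses do not preserve this requirement: $(\lambda x.\langle\rangle,\lambda x.\Omega)\notin[\![\mathbf 1\to\mathbf 1]\!]_0$. Nor can it be imposed only on the quantified relations $r$. That would relate $\Lambda\alpha.\lambda x.\lambda y.x$ to $\Lambda\alpha.\lambda x.\lambda y.y$ at level $0$. The term that applies a variable successively to $\mathbf 1\to\mathbf 1$, $\lambda x.\langle\rangle$, $\lambda x.\Omega$ and $\langle\rangle$ would then not be related to itself. We therefore admit all decreasing families, as Bizjak and Birkedal do in later work [6].

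### Reflexivity and coincidence

**Proposition 4.3 (Reflexivity).** *Let $\Delta;\Gamma\vdash e:\tau$ and $(\gamma,\gamma')\in[\![\Gamma]\!]\rho_\nu$, and write $\hat e=(e\rho_1\gamma,\,e\rho_2\gamma')$.*

1. *If $e$ is a value, then $\hat e\in[\![\tau]\!]\rho_\nu$.*
2. *$\mathbf E[\hat e]\in O_\nu$ for every $\mathbf E\in([\![\tau]\!]\rho)^\perp_\nu$.*

*Consequently $e\lesssim^{log}e$.*

*Proof.* Related substitutions stay related at lower indices, so (2), taken at all indices, says that $e\lesssim^{log}e$. We prove (1) and (2) by induction on the typing derivation, for all $\rho,\nu,\gamma,\gamma'$. We omit $\rho$ from the notation.

For a value, (2) follows from (1), and (1) is read off the clauses.

- Variables and $\langle\rangle$ are immediate.
- Pairs and injections use hypothesis (1), the latter at the indices $\xi<\nu$.
- For $\lambda x.b$ and $\Lambda\alpha.b$, the clause is an instance of the hypothesis $b\lesssim^{log}b$. In the second case, extending $\rho$ leaves $[\![\Gamma]\!]$ unchanged because $\alpha$ is not free in $\Gamma$.

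For a non-value, fix $\mathbf E\in[\![\tau]\!]^\perp_\nu$. Hypothesis (1) gives the shape of the value being eliminated, and Lemma 3.2 lets us pass to the reducts.

- **$\mathsf{proj}_i\,v$.** Here $\hat v=\langle\mathbf v_1,\mathbf v_2\rangle$ with $\mathbf v_i\in[\![\tau]\!]_\nu$. The reduct $\mathbf E[\mathbf v_i]$ lies in $O_\nu$.

- **$v\,\theta$.** Here $\hat v=\Lambda\alpha.\mathbf b$. Take $r=[\![\theta]\!]$, with types $\boldsymbol\theta=(\theta\rho_1,\theta\rho_2)$. Lemma 4.1 gives $\mathbf b[\boldsymbol\theta/\alpha]\in[\![\tau]\!]^{\perp\perp}_\nu$, so the reduct $\mathbf E[\mathbf b[\boldsymbol\theta/\alpha]]$ lies in $O_\nu$.

- **$v\,e_1$, with $e_1:\tau_1$.** Here $\hat v=\lambda x.\mathbf b\in[\![\tau_1\to\tau]\!]_\nu$. For $\xi\le\nu$ and $\mathbf w\in[\![\tau_1]\!]_\xi$, the reduct $\mathbf E[\mathbf b[\mathbf w/x]]$ of $\mathbf E[\hat v\,\mathbf w]$ lies in $O_\xi$. Hence $\mathbf E[\hat v\,[\,]]\in[\![\tau_1]\!]^\perp_\nu$, and hypothesis (2) for $e_1$ applies.

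- **$\mathsf{case}\ v\ \mathsf{of}\ (\mathsf{in}_j\,x.\,e_j)_j$, with $v:\sigma$.** Here $\hat v=\mathsf{in}_k\,\mathbf w$, where $\mathbf w\in[\![\sigma^k]\!]_\xi$ for all $\xi<\nu$. By hypothesis (2) for $e_k$, the reduct $\mathbf E[\hat e_k[\mathbf w/x]]$ lies in $O_\xi$ for all $\xi<\nu$. This suffices, because the step is an unfold-fold step.

- **${?}$.** By induction on $n$, the pair $(\underline n,\underline n)$ lies in every level of $[\![\mathsf{nat}]\!]$. So every reduct $\mathbf E[(\underline n,\underline n)]$ lies in $O_\nu$. ∎

**Theorem 4.4 (Coincidence).** *In each mode, $\Delta;\Gamma\vdash e\lesssim^{log}e':\tau$ if and only if $\Delta;\Gamma\vdash e\lesssim^{ciu}e':\tau$.*

*Proof.* Suppose $e\lesssim^{ciu}e'$. Let $(\gamma,\gamma')\in[\![\Gamma]\!]\rho_\nu$, $\xi\le\nu$ and $(E,E')\in([\![\tau]\!]\rho)^\perp_\xi$. Reflexivity and then the assumption give
$$E[e\rho_1\gamma]{\Downarrow_\xi}\ \Longrightarrow\ E'[e\rho_2\gamma']{\Downarrow}\ \Longrightarrow\ E'[e'\rho_2\gamma']{\Downarrow}.$$
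So $e\lesssim^{log}e'$.

Conversely, suppose $e\lesssim^{log}e'$ and $E[e\delta\gamma]{\Downarrow}$. By Lemma 3.1(3), $E[e\delta\gamma]{\Downarrow_\nu}$ for some $\nu$. Put $\rho(\alpha)=[\![\delta(\alpha)]\!]$, so that $[\![\theta]\!]\rho=[\![\theta\delta]\!]$ for every type $\theta$ over $\Delta$, by Lemma 4.1.

Proposition 4.3(1) gives $(\gamma,\gamma)\in[\![\Gamma]\!]\rho_\nu$. Proposition 4.3(2), applied to the term $E[x]$ with $x:\tau\delta$ and to the pair of empty evaluation contexts, gives $(E,E)\in[\![\tau\delta]\!]^\perp_\nu$. The assumption now yields $(E[e\delta\gamma],E[e'\delta\gamma])\in O_\nu$, so $E[e'\delta\gamma]{\Downarrow}$. ∎

### Compatibility

An *argument* for a closed abstraction is a closed value of its domain type in the case of $\lambda x.b$, and a closed type in the case of $\Lambda\alpha.b$. We write $b[a]$ for the result of substituting $a$ for the bound variable.

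**Lemma 4.5 (Abstraction).** *Let $u,u'$ be closed abstractions of the same type $\theta$, with bodies $b,b'$. If $b[a]\lesssim b'[a]$ for every argument $a$, then $u\lesssim u'$.*

*Proof.* The hypothesis says that $b\lesssim^{ciu}b'$, so $b\lesssim^{log}b'$ by Theorem 4.4. By the clause for $\to$ or $\forall$, this means that $(u,u')\in[\![\theta]\!]_\nu\subseteq[\![\theta]\!]^{\perp\perp}_\nu$ for all $\nu$. Apply Theorem 4.4 again. ∎

*Proof of Theorem 2.1.* The CIU preorder is plainly reflexive, transitive and adequate.

To check a compatibility rule, apply a closing substitution to its conclusion. By reflexivity and transitivity it suffices to change one immediate subterm. There are four kinds of position.

- *The body of an abstraction.* Use Lemma 4.5.
- *The argument $e$ of $v\,e$.* Use (C1).
- *A branch of a case expression.* The scrutinee is some $\mathsf{in}_k\,w$. The two terms reduce to the instances at $w$ of their $k$th branches, which are related. Use (C2).
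- *A position reserved for values.* The two terms are $M[v/z]$ and $M[v'/z]$, with $z$ fresh and $v\lesssim v'$. By (C2) and (C1),
$$M[v/z]\simeq(\lambda z.M)\,v\lesssim(\lambda z.M)\,v'\simeq M[v'/z].$$

So $\lesssim^{ciu}$ is an adequate precongruence.

Now let $\mathcal R$ be any adequate precongruence, let $\Delta;\Gamma\vdash e\mathrel{\mathcal R}e':\tau$, and fix $\delta,\gamma,E$. Abstracting all variables gives related programs $F=\Lambda\vec\alpha.\lambda\vec x.e$ and $F'=\Lambda\vec\alpha.\lambda\vec x.e'$. By nesting contexts of the form $(\lambda f.\,f\,a)\,[\,]$, form the evaluation context $A$ that applies its hole successively to the types $\delta(\vec\alpha)$ and the values $\gamma(\vec x)$.

Reflexivity and the rule for application give $E[A[F]]\mathrel{\mathcal R}E[A[F']]$. These programs reduce without choice steps to $E[e\delta\gamma]$ and $E[e'\delta\gamma]$. By adequacy, $E[e\delta\gamma]{\Downarrow}$ implies $E[e'\delta\gamma]{\Downarrow}$. Hence $\mathcal R\subseteq{\lesssim^{ciu}}$. ∎

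This proves $\lesssim^{log}\,=\,\lesssim^{ciu}\,=\,\lesssim^{ctx}$ in both modes. In particular $\lesssim^{log}$ is compatible, which is the fundamental property in the form stated in [5].

## 5. Applications

Both applications reduce open terms, by the rules of Section 2. If an open term is a redex in an evaluation context, then the reducts of any instance of it are exactly the corresponding instances of its reducts.

### The CIU theorem without indices

The proof of Theorem 2.1 used the logical relation only through Lemma 4.5. That lemma also yields to an induction on computations in the manner of Milner [16] and Mason and Talcott [14]. So the CIU theorem by itself needs no logical relation and no ordinals, even in must mode.

*Second proof of Lemma 4.5.* For $M$ well typed in the context $z:\theta$, put $M^\circ=M[u/z]$ and $M^\bullet=M[u'/z]$. We show by induction on $P{\Downarrow}$ that $P=M^\circ$ implies $M^\bullet{\Downarrow}$, for all such $M$. The lemma is the case $M=E[z]$ with $E$ closed. As $\theta$ is a function type or a universal type, $M$ has one of three forms.

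- $M$ is a value. Then so is $M^\bullet$.
- $M$ is a redex in an evaluation context. The reducts of $M^\circ$ and $M^\bullet$ are the terms $N^\circ$ and $N^\bullet$ with $M\mapsto N$. By induction some/every such $N^\bullet$ converges, so $M^\bullet$ does.
- $M=E[z\,a]$ for a value or type $a$, where $E$ and $a$ may contain $z$. Put $N=E[b[a]]$. The only reduct of $M^\circ$ is $N^\circ$, so $N^\bullet=E^\bullet[b[a^\bullet]]$ converges by induction. By the hypothesis of the lemma $E^\bullet[b'[a^\bullet]]$ converges, and this is the only reduct of $M^\bullet$. ∎

### Parametricity

Write $\cong$ for contextual equivalence in the chosen mode. For fresh $n,w$, let $e_1\ \mathsf{or}\ e_2$ abbreviate $(\lambda n.\,\mathsf{case}\ n\ \mathsf{of}\ (\mathsf{in}_j\,w.\,e_j)_{j=1,2})\,{?}$.

**Theorem 5.1.** *Let $v$ be a closed value of type $\forall\alpha.\,\alpha\times\alpha\to\alpha$, and let $G=(\lambda f.\,f\,\langle x,y\rangle)\,(v\,\alpha)$, of type $\alpha$ in the context $\alpha;\,x:\alpha,\,y:\alpha$. Then $G\cong c$ for exactly one term $c$ among*
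$$\Omega,\qquad x,\qquad y,\qquad x\ \mathsf{or}\ y.$$
*If moreover $v\,\tau$ reduces to a value without choice steps for some closed $\tau$, then $v\cong\Lambda\alpha.\lambda p.\,c'$, where $c'$ is $c$ with $\mathsf{proj}_1\,p$ and $\mathsf{proj}_2\,p$ in place of $x$ and $y$.*

By Theorem 2.1, $G\cong c$ says that all corresponding closed instances are equivalent. So this is the classification of [5, Theorem 6.5]. The further alternative $v\cong\Lambda\alpha.\Omega$ listed there is a subcase of $c=\Omega$.

*Proof.* The variables have type $\alpha$ and cannot be eliminated. Hence every well-typed non-value in this context is a redex in an evaluation context, and the only values of type $\alpha$ are $x$ and $y$. A run of $E[G\delta\gamma]$ therefore follows a run of $G$. If that run ends in $w\in\{x,y\}$, it continues from $E[\gamma(w)]$.

If $G$ reaches no value (may mode) or has an infinite run (must mode), then $E[G\delta\gamma]$ never converges, and we take $c=\Omega$. Otherwise the set $D\subseteq\{x,y\}$ of results of $G$ is nonempty, and $E[G\delta\gamma]$ converges exactly when $E[\gamma(w)]$ does for some/every $w\in D$. The same holds for the term $c\in\{x,\ y,\ x\ \mathsf{or}\ y\}$ whose set of results is $D$. Theorem 2.1 gives $G\cong c$.

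For uniqueness, instantiate $x,y$ by $\underline0,\underline1$. The four candidates are separated by the empty context and two contexts that each converge on just one of these numerals.

Under the additional hypothesis, $v\,\alpha$ also reduces without choice steps, to some $\lambda p.b$. Thus $v\cong\Lambda\alpha.\lambda p.b$. For every closed $\tau$ and closed values $t,s$ of type $\tau$,
$$b[\tau/\alpha][\langle t,s\rangle/p]\simeq G[\tau/\alpha][t/x,s/y]\simeq c[t/x,s/y]\simeq c'[\langle t,s\rangle/p].$$
Every closed value of type $\tau\times\tau$ is a pair, so $b\cong c'$. Compatibility completes the proof. ∎

## 6. Comparison to earlier proofs

The table lists the steps of [5] that have been replaced.

| In [5] | Here |
|---|---|
| Non-expansive and contractive maps, and a transfinite fixed point theorem | Recursion on index and type |
| All compatibility rules for $\lesssim^{log}$, using a context composition lemma and auxiliary redexes | Reflexivity, then four kinds of position for $\lesssim^{ciu}$ |
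| A second induction to relate each value to itself | Part of the same induction |
| Substitutivity and weakening for $\lesssim^{ctx}$, and its existence following [17] | One closing context |
| Separate may and must developments, with two stratifications for must | One development, based on Lemmas 3.1 and 3.2 |

The closest other proofs are Pitts's for an untyped deterministic calculus [18], Dreyer, Ahmed and Birkedal's for a polymorphic one [8], and Bizjak and Birkedal's for probabilistic choice [6]. They establish compatibility for the logical relation itself. In [6] this takes a family of context extension lemmas, followed by a passage to the transitive closure. McLaughlin, McKinna and Stark [15] analyse the related method of proving context lemmas by a cycle of inclusions.

For countable choice, Bizjak, Birkedal and Miculan [7] move the construction into the internal logic of sheaves over $\omega_1$, where adequacy requires an additional modality. Aguirre and Birkedal [1] extend the ordinal-indexed model to probabilistic choice. Goncharov et al. [10] obtain soundness of generic step-indexed relations from a categorical theory of operational semantics. The last two works are more general than ours in other directions, and our proof needs none of their apparatus.

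The contribution here is the order of deduction and the work it saves. The individual techniques are known.

- Recursion on index and type appears in [2, 8], and counting only unfold-fold steps comes from [8].
- Proposition 4.3 is a reducibility argument in the style of Girard [9], in the biorthogonal form of [18, 5].
- The derivation of Theorem 4.4 from reflexivity is that of [18, 5]. Closing a term by abstraction is also standard.
- A uniform treatment of different observations appears in [11].
- Direct context lemmas for nondeterministic calculi with sharing are proved in [19]. Lassen [12] proved the CIU theorem for countable choice without polymorphism.
- Running a polymorphic function on fresh variables is folklore and underlies [13].

Two ingredients remain. Ordinals occur in the statement of Theorem 4.4. A reducibility argument, or something of equal strength, is also unavoidable. In must mode a program without $\mathsf{case}$ satisfies $\Downarrow_0$ vacuously, so reflexivity of $\lesssim^{log}$ implies that it terminates. Any proof of the coincidence theorem therefore proves termination of call-by-value System F.
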